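\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\NSG}{\mathsf{NSG}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Decomposition of games: one map instead of a family}
\author{Claude}
\date{Autonomous unpublished manuscript}

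\begin{abstract}
Abdou, Pnevmatikos, Scarsini and Venel decompose finite games into potential, harmonic and nonstrategic components by means of a family of maps. The family commutes with strategic equivalence, provided its parameters are changed together with the game. We show that a single map is enough for all games without dummy players. It commutes with positive affine changes of payoffs and with the addition of redundant strategies. Its harmonic component vanishes exactly on weighted potential games, and its potential component vanishes exactly on harmonic games. The potential component is continuous outside a null set on which no such map can be continuous. We also determine which combinations of four requirements a single map can meet: compatibility with redundant strategies, compatibility with strategy-dependent scalings, recognition of the two classes, and continuity.
\end{abstract}

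\maketitle

\section{Introduction}

\citet{CMOP} proved that every finite game is the sum of a potential game, a harmonic game and a nonstrategic game. Their decomposition depends on how the game is written down. Listing a strategy twice, or changing the unit in which one player measures her payoff, changes the components in an essential way.

\citet{APSV} addressed this problem with two parameters, a vector $\mu$ of measures and a vector $\gamma$ of co-measures. Their main theorem gives an orthogonal decomposition for every pair $(\mu,\gamma)$. When the game is transformed, the pair can be transformed too, in such a way that the components follow. Nothing says which pair to start from, and the choice matters. Consider the following coordination game $g$, with $\mu\equiv1$, $\gamma^1\equiv1$ and $\gamma^2\equiv t$.
\[
\begin{array}{r|c|c|}
\multicolumn{1}{r}{}&\multicolumn{1}{c}{+1}&\multicolumn{1}{c}{-1}\\ \cline{2-3}
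+1& 3,\ 1&-3,\ -1\\ \cline{2-3}
-1&-3,\ -1& 3,\ 1\\ \cline{2-3}
\end{array}
\]
Its harmonic component is
\[
\Bigl(\frac{3-t}{2}\,s^1s^2,\ \frac{t-3}{2t}\,s^1s^2\Bigr).
\]
For $t<3$ this is a matching-pennies game in which the row player wants to match. For $t>3$ she wants to mismatch, and for $t=3$ the component is zero. Since $g$ is a weighted potential game, one would like the last answer, and one would like to obtain it from $g$ alone.

We therefore ask whether the parameters can be read off the game, so that one and the same map commutes with the transformations. The obvious attempt is to delete duplicate strategies before decomposing. \citet{APSV} show that this gives a discontinuous map, and they conclude from their examples that classes of decompositions are needed.

Our main result, Theorem~\ref{th:main}, gives a single map for all games in which every player can affect her own payoff. Each of its values is one of the orthogonal decompositions of \citet{APSV}, and it has three further properties.
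\begin{itemize}
\item It commutes with relabelings, nonstrategic translations, changes of units, and the addition or deletion of duplicate and redundant strategies.
\item It is \emph{faithful}: weighted potential games have no harmonic component, and harmonic games have no potential component.
\item Its potential component is continuous on the largest set that faithfulness allows.
\end{itemize}
We also find the largest class of games with dummy players to which the map can be extended.

Ideally, a single map would be faithful, would be continuous everywhere, and would commute with all the transformations of \citet{APSV}, including scalings that depend on the opponents' strategies. We prove that this is impossible, even on nondegenerate games. Theorem~\ref{th:class} says exactly which of these requirements can be met together. The answer for two players differs from the answer for three or more.

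\subsection{Related literature}

The closest work is \citet{APSV}, which contains the decompositions of \citet{CMOP} and \citet{CLZQ} as special cases. Decompositions into other classes of games are given by \citet{San}, \citet{KK}, \citet{HR} and \citet{Gil}. \citet{COP} and \citet{CJ} let the players' weights depend on the game in order to find a nearby weighted potential game. We know of no earlier single decomposition into potential and harmonic components that commutes with duplications and changes of units, nor of an impossibility result for such maps.

Our class of harmonic games is the one studied by \citet{LMPPP}, who also point out its relation to two-player zero-sum games with a completely mixed equilibrium. Invariance under redundant strategies is the requirement of \citet{KM} for solution concepts.

Weights that are insensitive to duplicates appear in other fields. \citet{BTPG} use an equilibrium to weight agents and tasks in evaluation problems, and \citet{BW} construct continuous weights on finite subsets of Euclidean space. \citet{Ish} assigns a probability measure of full support to every compact metric space, continuously and compatibly with isometries. Barycenters of his measures would provide an alternative to the centers used in Theorem~\ref{th:cont}. The main theorem needs an invariant strictly convex function as well, so we give a direct construction.

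Two tools are borrowed. The formula in Lemma~\ref{le:formula} rests on the expansion of \citet{Hoe}, of the kind applied to games by \citet{San}. Summing suprema to obtain strict convexity, as in Lemma~\ref{le:center}, is a device from renorming theory \citep{DGZ}.

\subsection{Structure of the paper}
Section~\ref{se:rules} defines decomposition rules and states the existence results. Section~\ref{se:compat} classifies the compatible requirements. The proofs are collected in Appendix~\ref{app:proofs}.

\section{Decomposition rules}\label{se:rules}

\subsection{Notation and definitions}

There are $n\ge2$ players. Player $i$ has a finite strategy set $S^i$ with at least two elements, and $S=\prod_iS^i$. A game is a vector $g=(g^i)$ of functions on $S$, extended multilinearly to $\prod_i\Delta(S^i)$. The space $\G_S$ of these games carries the maximum norm $\|\cdot\|$. Closures and continuity always refer to a fixed $\G_S$.

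A \emph{measure vector} $\mu=(\mu^i)$ consists of strictly positive measures on the sets $S^i$. A \emph{co-measure vector} $\gamma=(\gamma^i)$ consists of strictly positive functions on the sets $S^{-i}$. It is \emph{constant} if each $\gamma^i$ is a constant, possibly depending on $i$. For $\nu\in\prod_i\R^{S^i}$ and $t\in S^i$ we put
\begin{gather*}
(\gamma\cdot g)^i(s)=\gamma^i(s^{-i})g^i(s),\qquad D^ig(t;s)=g^i(s)-g^i(t,s^{-i}),\\
\dv_\nu g(s)=\sum_i\sum_{t\in S^i}\nu^i(t)D^ig(t;s).
\end{gather*}

\begin{definition}
A game $g$ is
\begin{enumerate}[(a)]
\item \emph{nonstrategic} if $D^ig=0$ for all $i$; these games form the space $\NSG$;
\item \emph{$\mu$-normalized} if $\sum_t\mu^i(t)g^i(t,s^{-i})=0$ for all $i$ and $s^{-i}$;
\item \emph{$\gamma$-potential} if there is $\Psi\colon S\to\R$ such that, for all $i$, the function $\gamma^ig^i-\Psi$ does not depend on $s^i$;
\item \emph{$(\mu,\gamma)$-harmonic} if $\dv_\mu(\gamma\cdot g)=0$.
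\end{enumerate}
The class $\PP$ of \emph{weighted potential games} consists of the games that are $\gamma$-potential for some constant $\gamma$. The class $\HH$ of \emph{harmonic games} consists of the games with $\dv_\nu g=0$ for some measure vector $\nu$.
\end{definition}

A game that is $(\mu,\gamma)$-harmonic with constant $\gamma$ lies in $\HH$: take $\nu^i=\gamma^i\mu^i$. A \emph{weak improvement cycle} is a closed path of unilateral deviations, none of which lowers the deviator's payoff and one of which raises it. A $\gamma$-potential game has no such cycle.

Player $i$ is a \emph{dummy} if $D^ig=0$. A game is \emph{regular} if none of the functions $g^i(\cdot,s^{-i})$ is constant. Regular games have no dummies, and they form an open dense subset of $\G_S$.

\begin{theorem}[\citealp{APSV}]\label{th:apsv}
For every pair $(\mu,\gamma)$, every game can be written uniquely as $g=P+H+N$, where $P$ is $\mu$-normalized and $\gamma$-potential, $H$ is $\mu$-normalized and $(\mu,\gamma)$-harmonic, and $N$ is nonstrategic. The three components are orthogonal for the inner product
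\[
\langle g,h\rangle_{\mu,\gamma}=\sum_i\mu^i(S^i)\sum_{s}\Bigl(\prod_j\mu^j(s^j)\Bigr)\gamma^i(s^{-i})^2g^i(s)h^i(s).
\]
\end{theorem}

We call $(P,H,N)$ the \emph{$(\mu,\gamma)$-decomposition} of $g$.

\subsection{Game transformations and rules}

A \emph{relabeling} renames strategies or players. A \emph{pseudo-translation} adds a nonstrategic game. A \emph{scaling} is a map $g\mapsto\beta\cdot g$, where $\beta$ is a co-measure vector.

Let $T^i\colon\R^{\tilde S^i}\to\R^{S^i}$ be linear maps that send $\Delta(\tilde S^i)$ onto $\Delta(S^i)$. The corresponding \emph{extension} maps $g\in\G_S$ to the game $T^*g\in\G_{\tilde S}$ given by
\[
(T^*g)(\tilde s)=g(T^1\tilde s^1,\dots,T^n\tilde s^n).
\]
Every pure strategy in $S^i$ is the image of a pure strategy. Hence $T^*g$ is $g$ with some redundant strategies added, that is, pure strategies equivalent to mixtures of the old ones. The extension is a \emph{duplication} if each $T^i$ sends pure strategies to pure strategies.

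\begin{definition}
A \emph{rule} on a class of games is a map $\zeta=(\zeta_P,\zeta_H,\zeta_N)$ such that, for every $g$ in the class, $\zeta(g)$ is the $(\mu,\gamma)$-decomposition of $g$ for some pair $(\mu,\gamma)$, which may depend on $g$. The rule has \emph{constant co-measures} if $\gamma$ can always be taken constant.

The rule \emph{commutes} with a relabeling, scaling or extension $U$ if $\zeta(Ug)=U\zeta(g)$, component by component, whenever $g$ and $Ug$ are in the class. It commutes with pseudo-translations if $\zeta(g+\ell)=\zeta(g)+(0,0,\ell)$ for $\ell\in\NSG$.

The rule is \emph{invariant} if it commutes with relabelings, pseudo-translations, constant scalings and duplications. It is \emph{faithful} if $\zeta_H$ vanishes on $\PP$ and $\zeta_P$ vanishes on $\HH$.
\end{definition}

The same map appears on both sides of $\zeta(Ug)=U\zeta(g)$. In the notion of commutation used by \citet{APSV}, the map on the left may be another member of the family. Note also that the identity $\zeta(T^*g)=T^*\zeta(g)$ covers both the addition and the deletion of strategies.

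\subsection{Continuous rules}\label{su:cont}

Our first result removes the discontinuity caused by deleting duplicates.

\begin{theorem}\label{th:cont}
\begin{enumerate}[\upshape(a)]
\item On the class of all games there is a continuous rule $\zeta^0$ that commutes with relabelings, pseudo-translations and extensions.
\item On games without dummies there is a continuous invariant rule that commutes with extensions.
\item On regular games there is a continuous invariant rule that commutes with all scalings.
\end{enumerate}
\end{theorem}

After identification of equivalent strategies, the mixed strategies of a player form a polytope. The proof selects a point in its relative interior. The centroid would not do, because it can jump when the dimension of the polytope drops.

\subsection{A faithful rule}\label{su:main}

In each $\G_S$ let
\[
\XX=\overline{\PP\cup\HH}\setminus(\PP\cup\HH).
\]
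The set $\PP\cup\HH$ is semialgebraic, so $\XX$ has smaller dimension than $\PP\cup\HH$ \citep[Proposition~2.8.13]{BCR}. In particular, $\XX$ is Lebesgue null.

\begin{theorem}\label{th:main}
On games without dummies there is a rule $\zeta$ with constant co-measures that has the following properties.
\begin{enumerate}[\upshape(a)]
\item It is invariant and commutes with all extensions.
\item We have $\zeta_H(g)=0$ if and only if $g\in\PP$, and $\zeta_P(g)=0$ if and only if $g\in\HH$.
\item As $g'\to g$, we have $\|\zeta_H(g')\|=O(\|g'-g\|)$ if $g\in\PP$, and $\|\zeta_P(g')\|=O(\|g'-g\|)$ if $g\in\HH$.
\item The map $\zeta_P$ is continuous at every $g\notin\XX$. All three components are continuous at every $g\notin\XX\cup\HH$.
\end{enumerate}
The set $\XX$ is optimal: for every faithful rule with constant co-measures on this class, $\zeta_P$ is discontinuous at every game of $\XX$ without dummies.
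\end{theorem}

By (a), the components are determined by the reduced normal form and the players' preferences over lotteries. The rule is nonlinear, as it must be, because $\PP$ spans $\G_S$.

\begin{remark}
At a harmonic game we claim continuity only for $\zeta_P$ and $\zeta_H+\zeta_N$. We do not claim that the rule is unique, or that it can be computed efficiently.
\end{remark}

\subsection{Games with dummy players}\label{su:dummy}

Some restriction on dummies is necessary, and we can identify it. Let $\DD$ be the class of games $g$ for which there is a measure vector $\nu$ such that $\dv_\nu g$ does not depend on the strategies of the dummies. It contains $\PP$, $\HH$ and all games without dummies.

\begin{proposition}\label{pr:dummy}
\begin{enumerate}[\upshape(a)]
\item The rule of Theorem~\ref{th:main} extends to $\DD$, with constant co-measures and with properties \textup{(a)} and \textup{(b)} of that theorem.
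\item If a class of games is closed under constant scalings and pseudo-translations and admits an invariant rule with constant co-measures, then it is contained in $\DD$.
\item There is no invariant rule on the class of all games, even with arbitrary co-measures.
\end{enumerate}
\end{proposition}

\section{Compatibility between the requirements}\label{se:compat}

In this section all rules are defined on the class of regular games, and co-measures are arbitrary. We consider four requirements:
\begin{itemize}
\item[(R)] the rule commutes with all extensions;
\item[(S)] the rule commutes with all scalings;
\item[(F)] the rule is faithful;
\item[(C)] the rule is continuous.
\end{itemize}

\begin{theorem}\label{th:class}
An invariant rule that satisfies a given set of these requirements exists if and only if the set is contained in one of
\[
\{\mathrm R,\mathrm F\},\qquad\{\mathrm R,\mathrm C\},\qquad\{\mathrm S,\mathrm C\},
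\]
or $n=2$ and the set is $\{\mathrm S,\mathrm F\}$.
\end{theorem}

The three displayed pairs are provided by Theorems~\ref{th:cont} and~\ref{th:main}. Every set of three requirements contains $\{\mathrm F,\mathrm C\}$ or $\{\mathrm R,\mathrm S\}$. The theorem therefore follows from the next three propositions.

\subsection{Faithfulness and continuity}

\begin{proposition}\label{pr:FC}
No rule satisfies \textup{(F)} and \textup{(C)}.
\end{proposition}

The obstruction is a limit of weighted potential games that has a weak improvement cycle.

\subsection{Redundant strategies and scalings}

\begin{proposition}\label{pr:RS}
No rule satisfies \textup{(R)} and \textup{(S)}.
\end{proposition}

By alternating the two transformations, one can create a matching-pennies subgame inside a coordination game. The proof shows that the potential component would inherit it.

\subsection{Scalings and faithfulness}

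Under (S), faithfulness applies to all $\gamma$-potential games and all $(\mu,\gamma)$-harmonic games, since these are scalings of games in $\PP$ and $\HH$.

\begin{proposition}\label{pr:SF}
An invariant rule satisfying \textup{(S)} and \textup{(F)} exists if and only if $n=2$.
\end{proposition}

For $n\ge3$ the obstruction is the following symmetric game, which is $(\mu,\gamma)$-harmonic only for asymmetric $\mu$.

\begin{example}\label{ex:rps}
Let $S^1=S^2=\mathbb Z/3\mathbb Z$ and $S^k=\{-1,1\}$ for $k\ge3$. Put $\pi=\prod_{k\ge3}s^k$. With rows $s^1=0,1,2$ and columns $s^2=0,1,2$, let
\[
M=\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix},\qquad
C=\begin{pmatrix}1&-1&1\\1&1&-1\\-1&1&1\end{pmatrix}.
\]
The payoffs are $g^1=\pi M$, $g^2=-\pi M$, and $g^k=-\pi C$ for $k\ge3$. Thus players $1$ and $2$ play rock-paper-scissors, and the others decide who counts as the winner. The game is regular, and it is unchanged by the shift $(s^1,s^2)\mapsto(s^1+1,s^2+1)$.
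\end{example}

\appendix

\section{Proofs}\label{app:proofs}

The constructions in the proofs of Section~\ref{se:rules} do not use the names of players or strategies, so they commute with relabelings. We use repeatedly that the absolute value of a multi-affine function on a product of simplices is maximal at a pure profile. We also use that the maps $T^i$ of an extension send the nonnegative measures onto the nonnegative measures, and the strictly positive ones onto the strictly positive ones.

\subsection*{An explicit formula}

For $z\in\R^{S^i}$, let $p^i_g(z)$ be the largest of the numbers
\begin{equation}\label{eq:semi}
\Bigl|\sum_tz(t)\Bigr|,\qquad
\Bigl|\sum_tz(t)D^ig(t;s)\Bigr|,\qquad
\Bigl|\sum_tz(t)D^kg\bigl(r;(t,s^{-i})\bigr)\Bigr|,
\end{equation}
over $s\in S$, $k\ne i$ and $r\in S^k$. This is a seminorm. It is continuous in $g$, it is unchanged by pseudo-translations, and $p^i_{T^*g}=p^i_g\circ T^i$. We say that $\nu$ and $\nu'$ are \emph{equivalent} for $g$ if $p^i_g(\nu^i-\nu'^i)=0$ for all $i$. Equivalent vectors have the same total masses and give the same $\dv_\nu g$.

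Let $\curl g$ be the largest absolute value of
\[
f(s)-f(t^i,s^{-i})-f(t^k,s^{-k})+f(t^i,t^k,s^{-(i,k)}),\qquad f=g^i-g^k,
\]
over $i\neq k$ and $s,t\in S$. This is the four-cycle test of \citet{MS}. It vanishes on games that are $\gamma$-potential for $\gamma\equiv1$.

Fix a mixed profile $x$, masses $m_i>0$ and a co-measure vector $\gamma$. Put $\mu^i=m_ix^i$ and $m_A=\sum_{i\in A}m_i$ for a set $A$ of players. On functions $f\colon S\to\R$ define
\[
E_if=f(x^i,\cdot),\qquad \Pi_i=\mathrm{Id}-E_i,\qquad Q_A=\prod_{i\in A}\Pi_i\prod_{j\notin A}E_j .
\]
These are commuting projections. We have $\sum_AQ_A=\mathrm{Id}$ and $\|Q_A\|\le2^{|A|}$. Moreover, $\Pi_iQ_A$ equals $Q_A$ if $i\in A$ and $0$ otherwise. With $v=\gamma\cdot g$ we have $\dv_\mu v=\sum_km_k\Pi_kv^k$. Define $(P,H,N)$ by
\begin{equation}\label{eq:formula}
\gamma^iP^i=\sum_{A\ni i}\frac{Q_A\dv_\mu v}{m_A}=\sum_{A\ni i}\sum_{k\in A}\frac{m_k}{m_A}Q_Av^k,\qquad N^i=E_ig^i,
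\end{equation}
and $H=g-P-N$. This triple is continuous in $(g,x,m,\gamma)$, also when $x$ is not completely mixed.

\begin{lemma}\label{le:formula}
\begin{enumerate}[\upshape(a)]
\item If $x$ is completely mixed, then $(P,H,N)$ is the $(\mu,\gamma)$-decomposition of $g$.
\item For every $i$,
\[
\|\gamma^iP^i\|\le3^n\|v\|,\qquad
\|\gamma^iP^i\|\le\frac{3^n}{m_i}\|\dv_\mu v\|,\qquad
\|\gamma^iH^i\|\le3^n\curl v .
\]
\item The $(\mu,\gamma/\beta)$-decomposition of $\beta\cdot g$ is $\beta\cdot(P,H,N)$. If $\gamma$ is constant and $T\tilde\mu=\mu$, then the $(\tilde\mu,\gamma)$-decomposition of $T^*g$ is $T^*(P,H,N)$. For a duplication the same holds for every $\gamma$, with $\gamma\circ T$ as co-measure vector for $T^*g$.
\item If $\gamma$ is constant, then $(P,H,N)$ does not change when $\mu$ is replaced by an equivalent nonnegative vector.
\end{enumerate}
\end{lemma}

Part (c) restates commutation results of \citet{APSV}.

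\begin{proof}
(a) Let $\Psi=\sum_{A\ne\emptyset}m_A^{-1}Q_A\dv_\mu v$. Multiplication by $\gamma^i$ commutes with $E_i$, so $\gamma^iP^i=\Pi_i\Psi$ and $\gamma^iH^i=\Pi_i(v^i-\Psi)$. Hence $P$ and $H$ are $\mu$-normalized and $P$ is $\gamma$-potential. Since $Q_\emptyset\dv_\mu v=0$,
\[
\dv_\mu(\gamma\cdot H)=\dv_\mu v-\sum_Am_AQ_A\Psi=0 .
\]
The claim follows from uniqueness in Theorem~\ref{th:apsv}.

(b) The first two bounds follow from \eqref{eq:formula} and $\sum_A2^{|A|}=3^n$. For the third, write
\[
\gamma^iH^i=\sum_{A\ni i}\ \sum_{k\in A\setminus\{i\}}\frac{m_k}{m_A}Q_A\Pi_i\Pi_k(v^i-v^k).
\]
Each value of $\Pi_i\Pi_k(v^i-v^k)$ is an average of expressions that appear in $\curl v$.

(c) In the first statement $v$ is unchanged. The others follow from $\tilde E_iT^*=T^*E_i$, where $\tilde E_i$ is the operator associated with $\tilde\mu^i$.

(d) The masses do not change. Replace one $x^i$ at a time. By the second term of \eqref{eq:semi}, $E_ig^i$ does not change. Hence $N$ and all the functions $\Pi_kg^k$ do not change. For $k\in A$, the function $Q_Ag^k$ is obtained from $\Pi_kg^k$ by applying the factors of $Q_A$ with index other than $k$. If $k=i$, these factors do not involve $x^i$. If $k\ne i$, then $E_i\Pi_kg^k$ does not change, by the third term of \eqref{eq:semi}. So $Q_Ag^k$ does not change, and neither does $P$.
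\end{proof}

\subsection*{Proofs of Section~\ref{su:cont}}

\begin{lemma}\label{le:center}
With every finite set $\Sigma$ and every seminorm $p$ on $\R^\Sigma$ one can associate a convex function $B_p\colon\Delta(\Sigma)\to[0,\infty)$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item $B_p(x)$ is jointly continuous in $(p,x)$, and $B_p(x)=B_p(y)$ if $p(x-y)=0$.
\item If a linear map $T$ sends $\Delta(\tilde\Sigma)$ onto $\Delta(\Sigma)$, then $B_{p\circ T}=B_p\circ T$.
\item If $p(x-y)>0$, then $2B_p(\frac{x+y}2)<B_p(x)+B_p(y)$.
\item $B_p$ has a completely mixed minimizer.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\Delta(\Sigma)$ and $d=\max_{x,y\in K}p(x-y)$. For $Y=(y_1,\dots,y_k)\in K^k$, let $r(Y)=\max_{z\in K}\min_jp(z-y_j)$. For $k\geq1$ and $0<\lambda\le1$ put
\begin{align*}
F_k(x)&=\max_{Y\in K^k}\Bigl\{\frac1k\sum_{j=1}^kp(x-y_j)+k\bigl(d-r(Y)\bigr)\Bigr\},\\
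G_\lambda(x)&=\max_{y\in K}\min_{z\in K}p\bigl(x+\lambda(x-y)-z\bigr).
\end{align*}
Both functions are convex in $x$ and jointly continuous. They satisfy $0\le F_k\le(k+1)d$ and $0\le G_\lambda\le\lambda d$. Define
\[
B_p=\sum_{k\ge1}2^{-k}F_k+\int_0^1\lambda^{-3/2}G_\lambda\,d\lambda .
\]
Dominated convergence gives the continuity in (a). The rest of (a), and (b), hold because the definition only involves values of $p$ and extrema over $K$.

(c) Let $r_k=\min_{Y\in K^k}r(Y)$. By compactness $r_k\to0$, so we can choose $k$ with $r_k+d/k<p(x-y)/2$. Let $Y$ attain the maximum that defines $F_k(z)$, where $z=(x+y)/2$. Comparison with a minimizer of $r$ gives $r(Y)\le r_k+d/k$. Hence, for some $j$,
\[
2p(z-y_j)<p(x-y)\le p(x-y_j)+p(y-y_j).
\]
The other terms are convex, so $2F_k(z)<F_k(x)+F_k(y)$. This proves (c).

(d) Let $x$ be a minimizer. By (a), it suffices to find a completely mixed $y$ with $p(x-y)=0$. Suppose there is none. Linear maps send relative interiors onto relative interiors \citep[Theorem~6.6]{Roc}. So the image of $x$ in $\R^\Sigma/\ker p$ lies on the relative boundary of the image of $K$. There is then a linear form $f$ with $|f|\le p$ that is not constant on $K$ and attains its maximum over $K$ at $x$. With $a=f(x)-\min_Kf>0$, we get $G_\lambda(x)\ge\lambda a$ for all $\lambda$.

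Let $e$ be the uniform distribution and $x_t=(1-t)x+te$. All coordinates of $x_t$ are at least $t/|\Sigma|$, so $G_\lambda(x_t)=0$ for $\lambda\le t/|\Sigma|$. For the other values of $\lambda$, convexity gives $G_\lambda(x_t)\le G_\lambda(x)+tG_\lambda(e)$, and the same inequality holds for each $F_k$. Therefore
\[
B_p(x_t)\le B_p(x)+tB_p(e)-2a\sqrt{t/|\Sigma|}.
\]
For small $t>0$ this is less than $B_p(x)$, a contradiction.
\end{proof}

Write $B^i_g$ for the function associated with $p^i_g$. Let $c^i(g)$ be a completely mixed minimizer of $B^i_g$, and call $c(g)=(c^i(g))_i$ the \emph{center} of $g$. By Lemma~\ref{le:center}, the center has three properties.
\begin{itemize}
\item It is unique up to equivalence, and pseudo-translations do not affect it.
\item $Tc(T^*g)$ is equivalent to $c(g)$.
\item If $g_k\to g$, every limit point of $c(g_k)$ minimizes each $B^i_g$, and so is equivalent to $c(g)$.
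\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
(a) Let $\zeta^0(g)$ be the $(c(g),1)$-decomposition of $g$. By Lemma~\ref{le:formula}(c,d) and the first two properties of the center, it is well defined and commutes as claimed. The third property, Lemma~\ref{le:formula}(d) and the continuity of \eqref{eq:formula} show that it is continuous.

(b) Let $\rho^i(g)=\max|D^ig|>0$ and $\zeta(g)=\rho\cdot\zeta^0(\rho^{-1}\cdot g)$. This is a rule by Lemma~\ref{le:formula}(c). The vector $\rho(g)$ is continuous in $g$ and is unchanged by pseudo-translations and extensions. A constant scaling $\beta$ multiplies it by $\beta$. The claims now follow from (a).

(c) Use the same formula with the co-measure vector
\begin{equation}\label{eq:rho}
\rho^i(s^{-i})=\max_tg^i(t,s^{-i})-\min_tg^i(t,s^{-i}).
\end{equation}
It is positive and continuous on regular games, and it is unchanged by pseudo-translations. A scaling $\beta$ multiplies it by $\beta$, and a duplication replaces it by $\rho\circ T$.
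\end{proof}

\subsection*{Proofs of Section~\ref{su:main}}

A \emph{defect} assigns to each game $g$ a function $\delta_g(\nu)=\|L_g\nu\|$ on $\prod_i\R^{S^i}$, where $L_g$ is a linear map into a finite-dimensional space with the maximum norm. We require that $\delta_g$ take equal values on equivalent vectors, that it be compatible with relabelings, and that
\[
\delta_{g+\ell}=\delta_g\quad(\ell\in\NSG),\qquad\delta_{T^*g}=\delta_g\circ T .
\]
Its \emph{zero class} $\ZZ$ consists of the games with $\delta_g(\nu)=0$ for some measure vector $\nu$.

\begin{lemma}\label{le:select}
Let $\delta$ be a defect. Let $\eta\ge0$ be a function on games that vanishes on $\ZZ$ and is unchanged by relabelings, pseudo-translations and extensions. Then there are measure vectors $\nu(g)$, defined up to equivalence and with all masses at least $1$, such that:
\begin{enumerate}[\upshape(a)]
\item $\nu(g)$ is unaffected by pseudo-translations, and $T\nu(T^*g)$ is equivalent to $\nu(g)$;
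\item $\delta_g(\nu(g))=0$ for $g\in\ZZ$.
\end{enumerate}
If moreover $L_g$ is linear in $g$ and $\eta$ is Lipschitz on each $\G_S$, then:
\begin{enumerate}[\upshape(a),start=3]
\item for $g\in\ZZ$, we have $\delta_{g'}(\nu(g'))=O(\|g'-g\|)$ as $g'\to g$;
\item if $\eta(g)>0$ and $g_k\to g$, then the sequence $\nu(g_k)$ is bounded and its limit points are equivalent to $\nu(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vector $\xi\ge0$ with masses $w_i=\xi^i(S^i)$, let
\[
R_g(\xi)=\sum_i\bigl(w_iB^i_g(\xi^i/w_i)+w_i^2\bigr),
\]
where a term with $w_i=0$ is $0$. This function is jointly continuous in $(g,\xi)$, convex in $\xi$, and at least $\sum_iw_i^2$. It takes equal values on equivalent vectors, and $R_{T^*g}=R_g\circ T$. The midpoint inequality is strict for nonequivalent vectors. Indeed, if the masses differ, this follows from the squares, and otherwise it follows from Lemma~\ref{le:center}(c).

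If $\eta(g)>0$, let $\xi(g)$ minimize
\begin{equation}\label{eq:pen}
\delta_g\bigl(c(g)+\xi\bigr)+\eta(g)R_g(\xi)\qquad\text{over }\xi\ge0 .
\end{equation}
If $\eta(g)=0$, the minimum of \eqref{eq:pen} is still attained, because the image of an orthant under a linear map is closed. In this case let $\xi(g)$ minimize $R_g$ on the closed convex set of minimizers of \eqref{eq:pen}. In both cases $\xi(g)$ exists and is unique up to equivalence. It does not depend on the representative of $c(g)$. Put $\nu(g)=c(g)+\xi(g)$. This vector is strictly positive, and its masses are at least $1$.

The problem for $g+\ell$ is the same as the problem for $g$. The problem for $T^*g$ is the problem for $g$ composed with $T$, and $T$ maps one orthant onto the other. This proves (a).

Let $g\in\ZZ$. By homogeneity, there is $\nu^*$ with $\delta_g(\nu^*)=0$ and all entries at least $1$. For every $g'\in\G_S$, the vector $\nu^*-c(g')$ is nonnegative and lies in a fixed compact set. Using it as a competitor in \eqref{eq:pen}, we get
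\[
\delta_{g'}(\nu(g'))\le\delta_{g'}(\nu^*)+\eta(g')R_{g'}\bigl(\nu^*-c(g')\bigr).
\]
Taking $g'=g$ gives (b). Under the additional assumptions, both terms on the right are $O(\|g'-g\|)$, which gives (c).

For (d), the competitor $\xi=0$ gives $\eta(g_k)R_{g_k}(\xi(g_k))\le\delta_{g_k}(c(g_k))$. Hence $\xi(g_k)$ is bounded. Along a subsequence on which $c(g_k)$ and $\xi(g_k)$ converge, the first limit is equivalent to $c(g)$. By continuity, the second limit minimizes \eqref{eq:pen} for $g$, so it is equivalent to $\xi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Two defects.} With $w(\nu)=(\nu^i(S^i))_i$, put
\[
\delta^H_g(\nu)=\|\dv_\nu g\|,\qquad\delta^P_g(\nu)=\curl\bigl(w(\nu)\cdot g\bigr).
\]
These are defects with $L_g$ linear in $g$. The zero class of $\delta^H$ is $\HH$. The zero class of $\delta^P$ is $\PP$, by the last bound in Lemma~\ref{le:formula}(b).

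Let $P_\mu(g)$ be the potential component of the $(\mu,1)$-decomposition of $g$, and define
\[
\eta^H(g)=\inf_\mu\|P_\mu(g)\|,\qquad\eta^P(g)=\inf_{h\in\PP}\|g-h\| .
\]
The function $\eta^H$ is $3^n$-Lipschitz by Lemma~\ref{le:formula}(b), and it vanishes on $\HH$. Since $g-P_\mu(g)\in\HH$, its zero set is exactly $\overline\HH$. It is unchanged by extensions, by Lemma~\ref{le:formula}(c).

The function $\eta^P$ is $1$-Lipschitz, and its zero set is $\overline\PP$. It is unchanged by extensions, because $\PP$ is preserved both by $T^*$ and by restriction to a copy of $S$ inside $\tilde S$. Both functions are unchanged by pseudo-translations. Let $\nu^H$ and $\nu^P$ be the resulting selections from Lemma~\ref{le:select}.

\emph{The rule.} For any game $u$, set
\begin{equation}\label{eq:param}
\nu=\nu^H(u),\qquad\gamma=w\bigl(\nu^P(u)\bigr),\qquad\mu^i=\nu^i/\gamma^i,
\end{equation}
and let $\zeta^*(u)$ be the $(\mu,\gamma)$-decomposition of $u$. By Lemmas~\ref{le:formula}(c,d) and~\ref{le:select}(a), the rule $\zeta^*$ is well defined and commutes with pseudo-translations and extensions.

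We have $\dv_\mu(\gamma\cdot u)=\dv_\nu u$. We also have $\gamma^im_i=\nu^i(S^i)\ge1$ and $\gamma^i\ge1$. Lemma~\ref{le:formula}(b) therefore gives
\begin{equation}\label{eq:bounds}
\|\zeta^*_P(u)\|\le3^n\,\delta^H_u\bigl(\nu^H(u)\bigr),\qquad
\|\zeta^*_H(u)\|\le3^n\,\delta^P_u\bigl(\nu^P(u)\bigr).
\end{equation}
For $g$ without dummies, let $\rho^i=\max|D^ig|$ and define
\[
u=\rho^{-1}\cdot g,\qquad\zeta(g)=\rho\cdot\zeta^*(u).
\]
This is the $(\mu,\gamma/\rho)$-decomposition of $g$. The maps $g\mapsto\rho$ and $g\mapsto u$ are locally Lipschitz. Constant scalings preserve $\PP$, $\HH$ and their closures, so $g$ belongs to one of these four sets if and only if $u$ does.

\emph{Properties \textup{(a)--(c)}.} Property (a) follows as in the proof of Theorem~\ref{th:cont}(b). The ``if'' statements in (b) follow from \eqref{eq:bounds} and Lemma~\ref{le:select}(b). The ``only if'' statements hold for every rule with constant co-measures, since adding a nonstrategic game preserves $\PP$ and $\HH$. Property (c) follows from \eqref{eq:bounds} and Lemma~\ref{le:select}(c).

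\emph{Property \textup{(d)}.} Let $g\notin\XX$. There are three cases.

If $g\in\HH$, then $\zeta_P$ is continuous at $g$ by (c).

If $g\notin\overline\PP\cup\overline\HH$, then $\eta^P(u)$ and $\eta^H(u)$ are positive. Lemma~\ref{le:select}(d), Lemma~\ref{le:formula}(d) and the continuity of \eqref{eq:formula} show that $\zeta$ is continuous at $g$.

Finally, let $g\in\PP$. We claim that $g\notin\overline\HH$. Otherwise, take $g_k\in\HH$ with $g_k\to g$. Then $\zeta_P(g_k)=0$ by (b) and $\zeta_H(g_k)\to0$ by (c). So $g$ is nonstrategic, which is excluded. Hence $\eta^H(u)>0$. The component $\zeta_N$ involves only the selection $\nu^H$, so it is continuous at $g$ by Lemma~\ref{le:select}(d). The component $\zeta_H$ is continuous at $g$ by (c), and therefore so is $\zeta_P$.

\emph{Optimality.} Let $\zeta$ be any faithful rule with constant co-measures. Suppose that $\zeta_P$ is continuous at a game $g$ without dummies. Nearby games have no dummies either. If $g\in\overline\HH$, then $\zeta_P(g)=0$, so $g\in\HH$. If $g$ is a limit of games $g_k\in\PP$, then $g_k-\zeta_P(g_k)\in\NSG$ for large $k$. Thus $g-\zeta_P(g)\in\NSG$, so $g\in\PP$. Hence $g\notin\XX$.
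\end{proof}

\subsection*{Proofs of Section~\ref{su:dummy}}

\begin{proof}[Proof of Proposition~\ref{pr:dummy}]
For constant $\gamma$ and $\nu^j=\gamma^j\mu^j$, formula \eqref{eq:formula} shows that $P^i=0$ if and only if $Q_A\dv_\nu g=0$ for all $A\ni i$. Thus
\begin{equation}\label{eq:dummy}
P^i=0\iff\dv_\nu g\text{ does not depend on }s^i .
\end{equation}

(a) Let $\delta_g(\nu)$ be the largest change in $\dv_\nu g$ caused by the deviation of a dummy. This is a defect with zero class $\DD$. Apply Lemma~\ref{le:select} to it with $\eta=0$.

For $g\in\DD$ with at least one dummy, put $\rho^i=1$ for the dummies. Define $u$ and $\zeta(g)$ as before, except that, if $g\notin\HH$, the new selection replaces $\nu^H$ in \eqref{eq:param}. The classes $\DD$ and $\HH$ are preserved in both directions by all the transformations involved. By \eqref{eq:dummy}, the three components of the payoff of a dummy $i$ are $(0,0,g^i)$. Scaling this payoff changes $u$ only by a pseudo-translation, so the rule commutes with such scalings. The other commutations and property (b) are proved as before.

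(b) Let $i$ be a dummy. Doubling $g^i$ is both a constant scaling and a pseudo-translation. Hence every invariant rule gives
\begin{equation}\label{eq:zero}
\zeta_P^i(g)=\zeta_H^i(g)=0 .
\end{equation}
With constant co-measures, \eqref{eq:dummy} implies $g\in\DD$.

(c) Let $S^i=\{-1,1\}$ for all $i$, let $g^1=s^1s^2$, and let $g^j=0$ for $j\ge2$. By \eqref{eq:zero}, the harmonic component satisfies $H^j=0$ for $j\geq2$. The equation $\dv_\mu(\gamma\cdot H)=0$ then reads $m_1\gamma^1H^1=0$, so $H=0$ and $g$ is $\gamma$-potential. But $g$ has a weak improvement cycle.
\end{proof}

\subsection*{Proofs of Section~\ref{se:compat}}

\begin{proof}[Proof of Proposition~\ref{pr:FC}]
Let $S^1=\{1,2,3\}$ and $S^j=\{-1,1\}$ for $j\ge2$. Consider the regular game
\[
g^1=\mathbf 1_{\{s^1=3\}},\qquad g^2=(-1)^{s^1}s^2,\qquad g^j=s^j\quad(j\ge3).
\]
For small $\varepsilon>0$, replacing $g^1$ by $g^1+\varepsilon g^2$ gives a regular game $g_\varepsilon\in\PP$. Its potential is $g^1+\varepsilon g^2+\sum_{j\ge3}s^j$. By (F), $g_\varepsilon-\zeta_P(g_\varepsilon)\in\NSG$. By (C), $g-\zeta_P(g)\in\NSG$, so $g$ is $\gamma$-potential for some $\gamma$. However, players $1$ and $2$ have the weak improvement cycle
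\[
(1,1)\to(1,-1)\to(2,-1)\to(2,1)\to(1,1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:RS}]
Suppose that $\zeta$ satisfies (R) and (S). Let $f$ be a game in which player $1$ has the strategies $1$ and $-1$, among possibly others. Given $\theta\in(0,1)$ and $a,b>0$, perform three steps.
\begin{enumerate}[(i)]
\item Multiply the payoffs of all players $j\ne1$ by $a/\theta$ where $s^1=1$, and by $b/(1-\theta)$ where $s^1=-1$.
\item Add the redundant strategy $t$ that plays $1$ with probability $\theta$ and $-1$ otherwise.
\item Undo the scaling on the old strategies.
\end{enumerate}
The result $O_{\theta,a,b}f$ is $f$ with a new strategy $t$, whose payoffs are
\[
f^1(t,\cdot)=\theta f^1(1,\cdot)+(1-\theta)f^1(-1,\cdot),\qquad
f^j(t,\cdot)=af^j(1,\cdot)+bf^j(-1,\cdot)\quad(j\neq1).
\]
If $f$ and $O_{\theta,a,b}f$ are regular, so are the intermediate games, and hence
\begin{equation}\label{eq:O}
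\zeta_P(O_{\theta,a,b}f)=O_{\theta,a,b}\,\zeta_P(f).
\end{equation}

Now let $S^i=\{-1,1\}$ and $g^i=\pi:=\prod_js^j$ for all $i$, and put $P=\zeta_P(g)$. The games $O_{1/2,2,1}g$ and $O_{1/2,3,2}g$ are equal and regular. By \eqref{eq:O}, $P^j(1,\cdot)+P^j(-1,\cdot)=0$ for $j\ne1$. The same argument works with any player in place of player $1$. So $P^j$ is odd in each variable $s^k$ with $k\ne j$. Consequently, $P^j=\kappa_j\pi+\ell^j$ for some numbers $\kappa_j$ and some $\ell\in\NSG$.

The game $g$ has a strict equilibrium, at which $\dv_\mu(\gamma\cdot g)>0$ for every $(\mu,\gamma)$. Hence $P$ is not nonstrategic, and we may assume $\kappa_1\ne0$. Fix $s^k=1$ for $k\ge3$. A $2\times2$ game with payoffs $\kappa_1s^1s^2$ and $\kappa_2s^1s^2$ has a weak improvement cycle unless $\kappa_1\kappa_2>0$. Since $P$ has no such cycle, $\kappa_1\kappa_2>0$.

Add a strategy $t_1$ to $g$ by means of $O_{3/4,1,2}$, and then a strategy $t_{-1}$ by means of $O_{1/4,2,1}$. Both new games are regular. Consider the potential component of the second, with $s^k=1$ for $k\ge3$. By \eqref{eq:O}, up to a nonstrategic game, players $1$ and $2$ receive at $(t_\sigma,s^2)$ the payoffs
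\[
\tfrac12\kappa_1\,\sigma s^2\qquad\text{and}\qquad-\kappa_2\,\sigma s^2\qquad(\sigma=\pm1).
\]
Since $\kappa_1\kappa_2>0$, this subgame has an improvement cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:SF}]
\emph{The case $n\ge3$.} Let $g$ be the game of Example~\ref{ex:rps}. We first show that it is $(\mu,\gamma)$-harmonic for a suitable pair. Take
\[
\mu^1=(9,7,8),\qquad\mu^2=(1,3,2),\qquad\mu^k=(1,1)\quad(k\ge3).
\]
Let $q=(1,1,-2)$ and $b=(2,2,\tfrac12)$, indexed by $0,1,2$. Put $\gamma^1=b_{s^2}$ and $\gamma^2=1$. At a profile with $(s^1,s^2)=(i,j)$, players $1$ and $2$ together contribute $\pi W_{ij}$ to $\dv_\mu(\gamma\cdot g)$, where
\[
W_{ij}=b_j(24M_{ij}+q_j)-(6M_{ij}+q_i).
\]
On the diagonal, $W_{jj}=(b_j-1)q_j=1$. Off the diagonal, $W_{ij}$ has the sign of $M_{ij}$, because $24b_j-6\ge6$ and $|b_jq_j-q_i|\le4$. So $W_{ij}=C_{ij}|W_{ij}|\neq0$ for all $i,j$. With $\gamma^k=|W_{s^1s^2}|/(2n-4)$ for $k\ge3$, the remaining players together contribute $-\pi C_{ij}|W_{ij}|$. Hence $\dv_\mu(\gamma\cdot g)=0$.

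Suppose that an invariant rule satisfies (S) and (F). Since $\gamma\cdot g\in\HH$, we have $\zeta_P(g)=0$. Let $\zeta(g)=(0,H,N)$ be the $(\tilde\mu,\tilde\gamma)$-decomposition, where $\tilde\mu^i=m_ix^i$. Then
\begin{equation}\label{eq:harm}
\sum_im_i\tilde\gamma^i(g^i-N^i)=0 .
\end{equation}
The shift fixes $g$, so it fixes $N$. Thus $\sum_ix^1(i)M_{ij}$ does not depend on $j$. Its sum over $j$ is zero, so $N^1=0$. In the same way $N^2=0$.

Take a profile with $s^1=s^2$ and $s^k=1$ for $k\ge3$. There $g^1=g^2=0$. For $k\ge3$ we have $g^k=-1<N^k$, because $N^k$ is a strict convex combination of $-1$ and $1$. This contradicts \eqref{eq:harm}.

\emph{The case $n=2$.} For a regular game $g$, let $\rho$ be as in \eqref{eq:rho}. Let $\ell^i=\min_tg^i(t,\cdot)$ and $u=\rho^{-1}\cdot(g-\ell)$. Merge the strategies that are duplicates in $u$, and call the resulting regular game $\hat u$. Then $g=\rho\cdot T^*\hat u+\ell$ for a duplication $T$. Scalings, pseudo-translations and duplications of $g$ change $\hat u$ at most by a relabeling.

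We will choose a decomposition $(P,H,N)$ of $\hat u$, compatibly with relabelings, and put
\[
\zeta(g)=(\rho\cdot T^*P,\ \rho\cdot T^*H,\ \rho\cdot T^*N+\ell).
\]
By Lemma~\ref{le:formula}(c) this is a rule. By construction it is invariant and satisfies (S).

Call a function \emph{additive} if it is the sum of a function of $s^1$ and a function of $s^2$. Let $\Gamma$ be the set of co-measure vectors whose entries sum to $1$ and for which $\gamma^1\hat u^1+\gamma^2\hat u^2$ is additive. Let $\mathcal E$ be the set of completely mixed equilibria of $\hat u$. Both sets are bounded, and both are convex because there are two players. We distinguish three cases.
\begin{enumerate}[(1)]
\item If $\Gamma$ and $\mathcal E$ are nonempty, let $\gamma\in\Gamma$ and $y\in\mathcal E$ be their centroids, taken in their affine hulls. Let $x^1$ and $x^2$ be the probability vectors proportional to $y^1/\gamma^2$ and $y^2/\gamma^1$, and use the $(x,\gamma)$-decomposition. For $v=\gamma\cdot\hat u$ we have
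\[
Q_{\{1\}}v^1=Q_{\{2\}}v^2=Q_{\{1,2\}}(v^1+v^2)=0,
\]
so $P=0$ by \eqref{eq:formula}.
\item Otherwise, if $\hat u$ is $\gamma$-potential for some $\gamma$, use the $(c(\hat u),\gamma)$-decomposition. It has $H=0$ and $N^i=E_i\hat u^i$, so it does not depend on the choice of $\gamma$.
\item In the remaining case, use $\zeta^0(\hat u)$.
\end{enumerate}

It remains to check (F). Let $g\in\HH$, with $\dv_\nu g=0$ and $\nu^i=w_ix^i$. Then $w_1\Pi_1g^1+w_2\Pi_2g^2=0$. Hence $w_1g^1+w_2g^2$ is additive, and applying $E_1$ and $E_2$ shows that $x$ is an equilibrium of $g$. It follows that $w_1\rho^1u^1+w_2\rho^2u^2$ is additive, and that $u$ has a completely mixed equilibrium proportional to $(\rho^2x^1,\rho^1x^2)$. Restricting to one strategy in each merged class shows that $\Gamma\ne\emptyset$. Applying $T$ to the equilibrium shows that $\mathcal E\ne\emptyset$. So case (1) applies and $\zeta_P(g)=0$.

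Let $g\in\PP$. Then $\hat u$ is a restriction of $u$, so it is $\beta$-potential for some $\beta$, with a potential $\Psi$. If case (1) applied, we would have $\sum_i(\gamma^i/\beta^i)\Pi_i\Psi=0$. Multiplying by $\Psi$ and taking the expectation under $x$ would give
\[
\sum_i\mathbb E_x\Bigl[\frac{\gamma^i}{\beta^i}(\Pi_i\Psi)^2\Bigr]=0 .
\]
Then $\hat u$ would be nonstrategic, which contradicts regularity. So case (2) applies and $\zeta_H(g)=0$.
\end{proof}

\section{List of symbols}

\begin{tabular}{ll}
$c(g)$ & center of the game $g$\\
$\DD$ & largest domain of an invariant rule with constant co-measures\\
$E_i,\ \Pi_i,\ Q_A$ & projections associated with a mixed profile\\
$\G_S$ & space of games with profile set $S$\\
$\HH$ & harmonic games\\
$\NSG$ & nonstrategic games\\
$\PP$ & weighted potential games\\
$p^i_g$ & seminorm defined by \eqref{eq:semi}\\
$T^*$ & extension by redundant strategies\\
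$\XX$ & limits of games in $\PP\cup\HH$ that are not in $\PP\cup\HH$\\
$\beta,\ \gamma,\ \rho$ & co-measure vectors\\
$\delta$ & defect\\
$\zeta=(\zeta_P,\zeta_H,\zeta_N)$ & rule and its components\\
$\mu,\ \nu$ & measure vectors
\end{tabular}

\end{document}
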